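# Word length on dg quotients: a short proof of the Côté–Kartal growth theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Côté and Kartal associate growth functions to a smooth categorical compactification. They prove that these are well defined up to scaling and invariant under zigzags of compactifications. We give a short proof, which also removes the zigzag hypothesis. Their filtration is a word length, and one compares two word lengths by substituting generators, as for finitely generated groups. We also reprove their theorem on spherical twists and their comparisons with pole order and Reeb length.

## 1. Statements

We work over a field $k$. Write $\hat{\mathcal B}=\operatorname{Perf}\mathcal B$, and write $\operatorname{Hom}^*$ for the cohomology of a morphism complex.

### The filtration

Let $\mathcal D$ be a set of objects of a dg category $\mathcal B$. Drinfeld's quotient $\mathcal B/\mathcal D$ freely adjoins, for each $D\in\mathcal D$, an endomorphism $\epsilon_D$ of degree $-1$ with $d\epsilon_D=1_D$. Its morphisms are sums of words
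$$b_n\,\epsilon_{D_n}\,b_{n-1}\cdots b_1\,\epsilon_{D_1}\,b_0,$$
where the $b_i$ are morphisms of $\mathcal B$. This word has *length* $n$. Let $F^n$ be the span of the words of length at most $n$.

For a cohomology class $x$, let $|x|$ be the least $n\ge0$ such that $x$ has a representative in $F^n$. Then $|yx|\le |y|+|x|$.

A *presentation* of a category $\mathcal C$ is a Morita equivalence $\mathcal B/\mathcal D\to\mathcal C$. It induces a functor $q:\hat{\mathcal B}\to\hat{\mathcal C}$, and
$$\operatorname{Hom}^*(qX,qY)=H^*(\hat{\mathcal B}/\mathcal D)(X,Y).$$
The presentation is a *(smooth categorical) compactification* if $\mathcal B$ is smooth and proper and $\mathcal D$ is finite. This notion is due to Efimov [E].

Every $K\in\hat{\mathcal C}$ has a *lift*: an object $\tilde K\in\hat{\mathcal B}$ with maps $K\xrightarrow{i_K}q\tilde K\xrightarrow{r_K}K$ such that $r_Ki_K=1$ in cohomology. Given lifts of $K$ and $L$, put
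$$|x|=|i_L\,x\,r_K|,\qquad F^p\operatorname{Hom}^*(K,L)=\{x:|x|\le p\},\qquad \gamma_{K,L}(p)=\dim F^p\operatorname{Hom}^*(K,L).$$
These are the filtration and growth function of [CK], including the extension given there to direct summands.

Call two filtrations *equivalent* if $F_1^p\subset F_2^{ap+b}$ and $F_2^p\subset F_1^{ap+b}$ for some $a,b$ and all $p$. Their growth functions are then scaling equivalent in the sense of [CK].

### What was known

The main theorem of Côté and Kartal is the "Meta-theorem" of [CK, §1.3]. It says that, up to scaling equivalence, $\gamma_{K,L}$ is independent of the lifts and of the generators $\mathcal D$, and is unchanged along zigzags of compactifications. They deduce that growth is an invariant of Weinstein manifolds and of smooth varieties. I know of no other proof. Theirs has three main parts.

1. Changing $\mathcal D$ uses a spectral sequence and an explicit chain map built from Maurer–Cartan elements.
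2. Changing $\mathcal B$ uses pseudo-compactifications, adjoint functors and semiorthogonal decompositions.
3. The zigzags are supplied by geometry: weak factorization and Orlov's blow-up formula for varieties, and unions of stops for Weinstein manifolds.

They note that they cannot relate two arbitrary compactifications by a zigzag.

### What is new

**Theorem 1 (main theorem).** *Let $K,L\in\hat{\mathcal C}$. Any two compactifications of $\mathcal C$, with any lifts of $K$ and $L$, define equivalent filtrations on $\operatorname{Hom}^*(K,L)$. The function $\gamma_{K,L}$ is finite, and up to scaling equivalence it depends only on $\hat{\mathcal C}$, $K$ and $L$.*

No relation between the two compactifications is assumed. The proof, in §3, replaces all three parts above by one lemma and one substitution.

Sections 4 and 5 are not needed for Theorem 1. They give short proofs of the other principal results of [CK]: the description of the filtration by spherical twists, and the comparisons with pole order and Reeb length. The mirror symmetry corollary then holds without assuming mirror symmetry for pairs. No result of [CK] is used anywhere.

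## 2. Conventions and standard facts

**Models.** For $n\ge1$, the definition gives an isomorphism of complexes
$$\operatorname{gr}_n(\mathcal B/\mathcal D)(X,Y)=\bigoplus_{D_1,\dots,D_n\in\mathcal D}\mathcal B(D_n,Y)\otimes\cdots\otimes\mathcal B(X,D_1)[n].\tag{1}$$

The paper [CK] uses $A_\infty$-categories and the Lyubashenko–Ovsienko quotient. For a dg category this is Drinfeld's quotient, with the same filtration. The Yoneda embedding replaces an $A_\infty$-category by a quasi-isomorphic dg category, and by (1) it induces a quasi-isomorphism on every $F^n$. So dg categories suffice.

Adding isomorphic copies of objects to $\mathcal D$ does not change lengths. Indeed, if $1_Y=ri+dh$ with $i:Y\to D$ and $r:D\to Y$ closed, one can replace $\epsilon_Y$ by $r\epsilon_Di+h$. So essentially finite sets $\mathcal D$ are covered too.

**Bimodules** (see [K]). We model $\hat{\mathcal B}$ by h-projective perfect modules. Functors are given by bimodules, and natural transformations by morphisms in the derived category of bimodules. Tensor products are derived.

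A bimodule is *perfect* if it is a retract of a finite iterated cone of shifts of free bimodules $\mathcal A(A,-)\otimes\mathcal B(-,B)$. A morphism from a perfect bimodule to a directed colimit factors through some stage. A category is *smooth* if its diagonal bimodule is perfect, and *proper* if every $\operatorname{Hom}^*$ is finite-dimensional.

**Fractions.** By [D, Thm. 3.4], $H^0(\hat{\mathcal B}/\mathcal D)$ is the Verdier quotient of $H^0\hat{\mathcal B}$ by $\mathcal D$. So every homogeneous element of $\operatorname{Hom}^*(qX,qY)$ has the form $q(s)^{-1}q(g)$, with $s$ and $g$ in $H^*\hat{\mathcal B}$.

## 3. Proof of the main theorem

Fix a compactification $(\mathcal B,\mathcal D,q)$ of $\mathcal C$. Fix also a second presentation $(\mathcal B',\mathcal D',q')$ with $\mathcal B'$ proper, and denote its length by $|\cdot|'$. We allow $\mathcal D'$ to be infinite, for use in §5.

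The following lemma is the $X\oplus X[1]$ trick of Thomason and Neeman [TT, N], applied to a functor instead of an object. The passage between functors and perfect bimodules is as in [TV, Lemma 2.8].

**Lemma 2.** *There is a dg functor $\Phi:\hat{\mathcal B}\to\hat{\mathcal B}'$ with $q'\Phi\cong q\oplus q[1]$.*

*Proof.* We may take $\mathcal C=\mathcal B'/\mathcal D'$. For a $\mathcal B$–$\mathcal B'$-bimodule $P$, put $P_{\mathcal C}=P\otimes_{\mathcal B'}\mathcal C$. Call a $\mathcal B$–$\mathcal C$-bimodule *liftable* if it is isomorphic to $P_{\mathcal C}$ with $P$ perfect. Shifts of free bimodules are liftable.

*Step 1: a cone of a morphism between liftable bimodules is liftable.* The $\mathcal B'$-bimodule $\mathcal C$ is the directed union of the bimodules $G=F^n(\mathcal B'/\mathcal D_0)$, for $n\geq0$ and $\mathcal D_0\subset\mathcal D'$ finite. By (1) and properness, each module $G(-,B)/\mathcal B'(-,B)$ is a finite iterated cone of shifts of objects of $\mathcal D_0$. These objects vanish in $\mathcal C$.

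It follows that, for perfect $R$, the bimodule $R\otimes_{\mathcal B'}G$ is perfect and the multiplication map
$$m:(R\otimes_{\mathcal B'}G)_{\mathcal C}\to R_{\mathcal C}$$
is an isomorphism. Indeed, we have just seen both claims for free $R$, and both pass to cones and retracts.

Now take $e:P_{\mathcal C}\to R_{\mathcal C}$ with $P,R$ perfect. Its adjoint $P\to \operatorname{colim}_G R\otimes_{\mathcal B'}G$ factors through some $g:P\to R\otimes_{\mathcal B'}G$. Thus $e=m\circ g_{\mathcal C}$, and $\operatorname{cone}(e)\cong\operatorname{cone}(g)_{\mathcal C}$.

*Step 2: lifting $q$.* Let $Q$ be the $\mathcal B$–$\mathcal C$-bimodule of $q$. Since $\mathcal B$ is smooth, $Q=\mathcal B\otimes_{\mathcal B}Q$ is a retract of a finite iterated cone of shifts of bimodules $\mathcal B(B_1,-)\otimes qB_2$. Each $qB_2$ is perfect, so $Q$ is perfect.

By Step 1, $Q\oplus Q'$ is liftable for some $Q'$. By Step 1 again, so is the cone of the endomorphism $0\oplus1$ of $Q\oplus Q'$. This cone is $Q\oplus Q[1]$.

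Write $Q\oplus Q[1]\cong P_{\mathcal C}$ with $P$ perfect and h-projective. Since $\mathcal B$ is proper, the dg functor $\Phi=-\otimes_{\mathcal B}P$ preserves perfect modules. ∎

**Proposition 3.** *There is a constant $a$ with the following property. For all $K,L\in\hat{\mathcal C}$, with lifts in both presentations, there is a constant $b$ such that*
$$|x|'\le a|x|+b\qquad\text{for all }x\in\operatorname{Hom}^*(K,L).$$
*The bound is achieved by representatives that use only letters $\epsilon_D$ from a finite subset $\mathcal D_0\subset\mathcal D'$ independent of $x$.*

*Proof.* For $D\in\mathcal D$ we have $q'\Phi D\cong qD\oplus qD[1]=0$. So $1_{\Phi D}=d\eta_D$ for some $\eta_D$ in $\hat{\mathcal B}'/\mathcal D'$. As $\mathcal D$ is finite, all the $\eta_D$ lie in some $F^a$.

The letters $\epsilon_D$ were adjoined freely. Hence the substitution $\epsilon_D\mapsto\eta_D$ extends $\Phi$ to a dg functor
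$$\bar\Phi:\hat{\mathcal B}/\mathcal D\to\hat{\mathcal B}'/\mathcal D',\qquad \bar\Phi(F^p)\subset F^{ap}.$$

Let $q\xrightarrow{\iota}q'\Phi\xrightarrow{\pi}q$ be the inclusion and projection of the first summand. For $y\in\operatorname{Hom}^*(qX,qY)$, consider the identity $\bar\Phi(y)\,\iota_X=\iota_Y\,y$. It holds for $y=q(g)$ by naturality, and it is preserved by composition and inversion. Every homogeneous $y$ is a fraction, so it holds for all $y$. Therefore
$$y=\pi_Y\,\bar\Phi(y)\,\iota_X.\tag{2}$$

Apply this to $y=i_Lxr_K$. With primes marking the second pair of lifts, we get
$$i'_L\,x\,r'_K=(i'_L\,r_L\,\pi_{\tilde L})\;\bar\Phi(i_L\,x\,r_K)\;(\iota_{\tilde K}\,i_K\,r'_K).$$
The middle factor has length at most $a|x|$. The outer factors are morphisms of $H^0(\hat{\mathcal B}'/\mathcal D')$ that do not depend on $x$. Choose representatives for them, and let $b$ be the sum of their lengths. Let $\mathcal D_0$ index the letters occurring in these two representatives and in the $\eta_D$. ∎

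**Proof of Theorem 1.** Apply Proposition 3 in both directions. By (1) and properness, each $F^p$ has finite-dimensional cohomology, so $\gamma_{K,L}$ is finite. ∎

Formula (1) also shows that $\gamma_{K,L}$ grows at most exponentially.

**Corollary 4.** *The filtration is well defined up to equivalence, and the growth function up to scaling equivalence, for pairs of objects of:*

* *$\operatorname{Perf}\mathcal W(M)$, where $M$ is a Weinstein manifold with grading and orientation data;*
* *$D^b\mathrm{Coh}(U)$, where $U$ is a smooth variety in characteristic zero.*

*Proof.* We need only the existence of one compactification, for which we use the same standard inputs as [CK].

By [GP], $M$ has, up to deformation, a Lefschetz fibration with Weinstein fibre. Let $\mathfrak f$ be the core of a fibre at infinity. Then $\mathcal W(M,\mathfrak f)$ is proper [GPS1, Lemma 3.44] and smooth [GPS2, Cor. 1.19]. Its quotient by finitely many linking disks is $\mathcal W(M)$ [GPS2, Thm. 1.20].

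By Nagata and Hironaka, $U$ is open in a smooth proper variety $\bar U$. The category $\operatorname{Perf}\bar U$ is smooth and proper [TV, Lemma 3.27]. Its quotient by the complexes supported on $\bar U\setminus U$ is Morita equivalent to $\operatorname{Perf}U$ [TT, N]. Those complexes are split-generated by one object [R, Thm. 6.8]. ∎

## 4. Spherical twists

Let $\mathcal B$ be pretriangulated, let $s:\mathrm{id}\to S$ be a natural transformation, and let $\mathcal D$ be a set of objects. Assume that $s_D=0$ in cohomology for $D\in\mathcal D$. Assume also that every $\operatorname{cone}(s_Y)$ is isomorphic to a shift of an object of $\mathcal D$.

This holds for the twist $S=\operatorname{cone}(fr\to\mathrm{id})$ of a spherical functor $f:\mathcal A\to\mathcal B$ with right adjoint $r$, taking $\mathcal D=f(\mathcal A)$. Indeed, $\operatorname{cone}(s_Y)\cong frY[1]$, and $s_{fA}=0$ because the counit $frfA\to fA$ splits.

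Choose dg models for the bimodule maps $\mathcal B\to\mathcal B(-,S-)\to\mathcal B(-,S^2-)\to\cdots$ given by $s_{S^n(-)}$. Let $T$ be their mapping telescope, filtered by the partial telescopes.

The next result is the "key computational theorem" of [CK]. There it is proved by a zigzag, using a theory of iterated filtered cones. We construct a single map, as in the uniqueness of Adams resolutions [C].

**Theorem 5.** *There is a filtered bimodule map $\theta:\mathcal B/\mathcal D\to T$ that is a quasi-isomorphism on the $E_1$-pages of the associated spectral sequences.*

*Proof.* Both $N=\mathcal B/\mathcal D$ and $N=T$ have $F^0N=\mathcal B$. For all $L$ and $n\ge1$, both satisfy:

* (i) $F^{n-1}N(D,L)\to F^nN(D,L)$ is zero in cohomology for $D\in\mathcal D$;
* (ii) $\operatorname{gr}_nN(-,L)$ is quasi-isomorphic to a sum of shifts of modules $\mathcal B(-,D)$ with $D\in\mathcal D$.

For $\mathcal B/\mathcal D$, a cocycle $z$ with source $D$ equals $\pm d(z\epsilon_D)$, which gives (i), and (1) gives (ii). For $T$, the inclusion $F^{n-1}\subset F^n$ is modelled by $s_Y$ with $Y=S^{n-1}L$, which gives (ii). Property (i) holds because $s_Y\,u=S(u)\,s_D=0$ for $u\in\operatorname{Hom}^*(D,Y)$.

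*The map.* Let $\theta$ be the identity on $F^0$, and suppose it is defined on $F^{n-1}$. As a graded bimodule, $F^n(\mathcal B/\mathcal D)$ is obtained from $F^{n-1}$ by freely adjoining the space $V_n$ spanned by the words of length $n$ that begin and end with an $\epsilon$.

For $v\in V_n$ write $dv=d_0v+\partial v$, with $d_0v\in V_n$ and $\partial v\in F^{n-1}$. From $d^2=0$ we get $d\partial v=-\partial d_0v$. Since $k$ is a field, (i) provides null-homotopies $h$ of the inclusions $F^{n-1}T(D,D')\to F^nT(D,D')$. Put $\theta v=h\theta\partial v$. Then
$$d\theta v=\theta\partial v-h\theta d\partial v=\theta\partial v+\theta d_0v=\theta dv,$$
so $\theta$ extends to $F^n$ as a map of dg bimodules.

*The $E_1$-page.* Fix $L$. Each $E_1$-page is a complex $\cdots\to P_2\to P_1\to P_0$ of graded $H^*\mathcal B$-modules, where $P_n=H^*\operatorname{gr}_nN(-,L)$. By (ii), $P_n$ is free on objects of $\mathcal D$ for $n\ge1$. By (i), on objects of $\mathcal D$ the complex is spliced from short exact sequences
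$$0\to H^*F^n\to P_n\to H^{*+1}F^{n-1}\to0.$$

So, restricted to $\mathcal D$, both complexes $P_{\ge1}$ are free resolutions of $P_0$. Hence $\theta$ is a homotopy equivalence between them. By Yoneda, restriction to $\mathcal D$ is fully faithful on modules that are free on objects of $\mathcal D$. Thus $\theta$ is a homotopy equivalence on $P_{\ge1}$ before restriction too. It is the identity on $P_0$, and the five lemma finishes the proof. ∎

The filtrations are exhaustive and bounded below, so $\theta$ identifies the filtrations on cohomology exactly. The proof also gives the one-sided version in [CK], for a tower $L\to L^1\to\cdots$ whose telescope satisfies (i) and (ii). For that version, let $V_n$ be spanned by all words of length $n$ with target $L$ that end with an $\epsilon$.

## 5. Pole order and Reeb length

Both comparisons follow from two observations, valid for any presentation. The second is a form of the ghost lemma (see [C]).

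**Lemma 6.** *Let $\mathcal A$ be smooth and let $v,w:\mathcal A\to\hat{\mathcal B}$ be functors. The components of any natural transformation $qv\to qw$ have uniformly bounded length.*

*Proof.* The transformation is a morphism from the diagonal bimodule of $\mathcal A$ to $\bigcup_nF^n(\hat{\mathcal B}/\mathcal D)(v-,w-)$. Its components are the images of the identities. The diagonal is perfect, so the morphism factors through some $F^n$. ∎

**Lemma 7.** *Let $c:X'\to X$ in $H^0\hat{\mathcal B}$ satisfy $yc=0$ for all $y\in\operatorname{Hom}^*(X,D)$ and $D\in\mathcal D$. If $x\in\operatorname{Hom}^*(qX,qY)$ has $|x|\le n$ with $n\ge1$, then $|x\,q(c)|\le n-1$.*

*Proof.* By (1) and the Künneth formula, $c$ acts by zero on $H^*\operatorname{gr}_n$. Apply the exact sequence $H^*F^{n-1}\to H^*F^n\to H^*\operatorname{gr}_n$. ∎

### Pole order

Let $\bar U$ be smooth and proper, let $Z\subset \bar U$ be an effective divisor, and let $U=\bar U\setminus Z$. For $E,E'\in\operatorname{Perf}\bar U$ we have
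$$\operatorname{Hom}^*_U(E,E')=\operatorname{colim}_p\operatorname{Hom}^*_{\bar U}(E(-pZ),E').$$
The images of the terms form the *pole-order filtration*.

**Theorem 8.** *The pole-order filtration is equivalent to the length filtration.*

*Proof.* Use the compactification $\operatorname{Perf}\bar U$, and let $\sigma_E:E(-Z)\to E$ be the natural map. By Lemma 6, the components of $q(\sigma)^{-1}$ have length at most some $b$. So a class of pole order at most $p$ has length at most $bp$.

Conversely, each of the finitely many $D\in\mathcal D$ vanishes on $U$, so $\sigma^m_D=0$ for a common $m$. By naturality, every component of $\sigma^m$ satisfies the hypothesis of Lemma 7. So $x\sigma^{m|x|}$ has length zero, and $x$ has pole order at most $m|x|$. ∎

### Reeb length

Let $M$ be as in Corollary 4, and let $K,L$ be exact cylindrical Lagrangian branes. Let $\phi^t$ be the flow of a Hamiltonian $h$ that is positive and linear at infinity, and put $\phi=\phi^1$. The images of $HF^*(\phi^pK,L)\to HW^*(K,L)$ form the *Reeb-length filtration*, studied by Seidel and McLean (see [CK, §1.5]).

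**Theorem 9.** *The Reeb-length filtration is equivalent to the length filtration.*

The proof in [CK] constructs a special Hamiltonian on an open book and uses full faithfulness of a doubled Orlov functor. We need neither, though we borrow from [CK] the idea of using a union of two stops. We use the following foundations from [GPS1, §3] and [GPS2, §2].

* **(W1)** $HF^*$ and its associative product are defined for Lagrangians disjoint at infinity. Isotopies preserving disjointness induce isomorphisms, compatibly with products and homotopies. A positive isotopy from $A$ to $A'$ has a continuation element $c:A'\to A$, which is deformation invariant and multiplicative under concatenation. If the isotopy misses $B$ at infinity, then multiplication by $c$ on $HF^*(-,B)$ or $HF^*(B,-)$ is the isotopy isomorphism.
* **(W2)** $H^*\mathcal W(M,\mathfrak f)(A,B)$ is the colimit of $HF^*(A',B)$ over positive isotopies of $A$ avoiding $\mathfrak f$. The continuation elements of these isotopies become invertible. This is compatible with stop removal.
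* **(W3)** Take a countable set $I$ of Lagrangians meeting every isotopy class, with a generic cofinal sequence of wrappings $N^{(i)}$ for each $N\in I$. There is a proper directed category $\mathcal O$ with these objects, in which $\operatorname{Hom}^*(N_1^{(i)},N_2^{(j)})=HF^*(N_1^{(i)},N_2^{(j)})$ for $i>j$. The category $\mathcal W(M)$ is presented by $\hat{\mathcal O}$ and the cones of the continuation elements $N^{(j+1)}\to N^{(j)}$.

*Proof.* Choose $I$ containing $K$ and $L$. By Sard's theorem, the lengths of Reeb chords between members of $I$ form a null set. After multiplying $h$ by a constant, which only rescales the filtration, none of these lengths is rational. Take $N^{(i)}=\phi^iN$. We suppress the compactly supported perturbations needed for transversality. By Theorem 1, we may use any compactification in each half of the proof.

**Length bounds Reeb length.** Write $c_A:\phi A\to A$ for the continuation element. For $A=\phi^iN_1$ and $B=\phi^jN_2$ with $i>j$, we have the usual naturality
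$$y\,c_A=c_B\,\phi(y),\qquad y\in HF^*(A,B).\tag{3}$$
To see this, first replace $\phi$ by $\phi^{1/m}$ with $m$ large. By (W1), both sides are then the image of $y$ under the isotopy isomorphism to $HF^*(\phi^{1/m}A,B)$. Composing $m$ translates of this identity gives (3).

Apply Proposition 3 with (W3) as the second presentation. It gives a finite set $\mathcal D_0$ of cones such that each $x\in HW^*(K,L)$ comes from a class of length $n\le a|x|+b$ in $\hat{\mathcal O}/\mathcal D_0$.

Let $D=\operatorname{cone}(c_B)\in\mathcal D_0$, and let $A=\phi^iK$ with $i\ge i_0$. Here $i_0\geq1$ is chosen larger than all indices occurring in $\mathcal D_0$. The space $\operatorname{Hom}^*(A,D)$ is an extension, natural in $A$, of the kernel and cokernel of
$$c_B\cdot{}:HF^*(A,\phi B)\to HF^*(A,B).$$
Right multiplication by $c_A$ is zero on cokernels, by (3). It is zero on kernels too, since (3) gives $y\,c_A=\phi(c_By)$ for $y\in HF^*(A,\phi B)$.

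So the continuation element $\phi^2A\to A$ satisfies the hypothesis of Lemma 7 for $\mathcal D_0$. After multiplication by $i_0+2n$ successive continuation elements, our class has length zero. That is, $x$ comes from $HF^*(\phi^{i_0+2n}K,L)$.

**Reeb length bounds length.** Let $\mathfrak f,\mathfrak f'$ be two generic contact-isotopic copies of the stop in Corollary 4. They give compactifications $q$ and $q'$. By dimension, they are disjoint from each other, from $L$, and from $\phi^tK$ for all rational $t$.

The union $\mathfrak f\cup\mathfrak f'$ is again the core of a Weinstein hypersurface, so $\mathcal A=\mathcal W(M,\mathfrak f\cup\mathfrak f')$ is smooth [GPS2, Cor. 1.19]. Stop removal gives functors $v:\mathcal A\to\mathcal W(M,\mathfrak f)$ and $v':\mathcal A\to\mathcal W(M,\mathfrak f')$ with $qv\cong q'v'$. We use $v'$ to lift objects.

Apply Lemma 6 to $\iota:q'v'\to q'\Phi v$ and $\pi:q'\Phi v\to q'v'$. With (2), this gives one constant $b$ such that:

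> (∗) Every morphism of $H^*\mathcal W(M)$ between objects of $\mathcal A$ that comes from $\mathcal W(M,\mathfrak f)$ has $|\cdot|'\le b$.

Next we split a short piece of the flow into two isotopies, each avoiding one stop. Choose $\rho:\partial_\infty M\to[0,1]$ equal to $1$ near $\mathfrak f$ and $0$ near $\mathfrak f'$. Let $\psi^t$ be the flow of a Hamiltonian $g$ equal to $\rho h$ at infinity. Choose $\delta=1/m$ so small that $\psi^{-t}=\phi^{-t}$ on $\mathfrak f$ for $0\le t\le\delta$.

For $A=\phi^{j\delta}K$, consider the consecutive isotopies
$$\psi^tA\qquad\text{and}\qquad\psi^{\delta-t}\phi^tA,\qquad 0\le t\le\delta.$$
Together they lead from $A$ to $\phi^\delta A$. The first avoids $\mathfrak f'$, which $\psi^t$ fixes. The second avoids $\mathfrak f$, because $\phi^{-t}\psi^{t-\delta}\mathfrak f=\phi^{-\delta}\mathfrak f$ misses $A$. In particular, the middle Lagrangian $\psi^\delta A$ is an object of $\mathcal A$.

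These statements persist if we replace $\rho$ by $\kappa+(1-2\kappa)\rho$, with $\kappa>0$ small depending on $A$. Both isotopies are then positive, being generated by $g$ and $(h-g)\circ\psi^{t-\delta}$. Moving $g$ linearly to $h/2$ deforms their concatenation to a reparametrization of the flow of $h$, through positive isotopies with fixed ends.

By (W1) and (W2), the inverse continuation map $A\to\phi^\delta A$ is therefore a morphism from $\mathcal W(M,\mathfrak f')$ followed by one from $\mathcal W(M,\mathfrak f)$. By (∗) it has $|\cdot|'\le b$, independently of $j$.

A class of Reeb length at most $p$ is a composite of $mp$ such maps and an element of $HF^*(\phi^pK,L)$. The last factor comes from $\mathcal W(M,\mathfrak f')$ and has length zero. So the class has $|\cdot|'\le bmp$. ∎

**Corollary 10.** *Let $M$ and $U=\bar U\setminus Z$ be as above. Every quasi-equivalence $\operatorname{Perf}\mathcal W(M)\simeq D^b\mathrm{Coh}(U)$ carries the Reeb-length filtration on $HW^*(K,L)$ to a filtration equivalent to the pole-order filtration.*

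*Proof.* Combine Theorems 1, 8 and 9. ∎

In [CK] the equivalence is also required to lift to an equivalence $\operatorname{Perf}\mathcal W(M,\mathfrak f)\simeq D^b\mathrm{Coh}(\bar U)$.
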